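\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\proof{\noindent{\it Proof: }}
\newcommand\qed{\hfill$\square$\vspace{1.5ex}}
\begin{document}

\title{Entire constant mean curvature Killing graphs\\ in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that slices are the only entire constant mean curvature Killing
graphs in a half-space of $N=M\times_\rho\R$ whenever $N$ has nonnegative Ricci
curvature. If instead $M$ has nonnegative Ricci curvature, we reach the same
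conclusion under either of two growth conditions on $\rho$, and examples show
that both growth rates are sharp.
\end{abstract}

\section{Introduction}

Consider a warped product $N^{n+1}=M^n\times_\rho\R$, $n\geq 2$, with metric
$g+\rho^2ds^2$, where $(M^n,g)$ is complete, connected and noncompact and
$\rho$ is smooth and positive. The Killing field $\partial/\partial s$ has
length $\rho$ and is normal to the totally geodesic \emph{slices}
$M^n\times\{s\}$. Each $u\in C^\infty(M)$ has an entire \emph{Killing graph}
$$
\Sigma(u)=\{(x,u(x)):x\in M^n\},
$$
which lies in a \emph{half-space} if $u$ is bounded on one side. We ask when
such a graph can have constant mean curvature without being a slice.

For $\rho=1$, a positive entire minimal graph is a slice if $M^n=\R^n$, by
Bombieri, De Giorgi and Miranda \cite{BGM}, and more generally if
$\Ric_M\geq0$ and the sectional curvature $K_M$ is bounded below, by Rosenberg,
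Schulze and Spruck \cite{RSS}. The bound on $K_M$ was removed by Colombo,
Magliaro, Mari and Rigoli \cite{CMMR} and by Ding \cite{Di1}, who needs only
volume doubling and a Poincar\'e inequality.

For nonconstant $\rho$, Dajczer and de Lira \cite{DL1} proved that a
\emph{bounded} entire Killing graph of constant mean curvature is a slice
provided that $\Ric_M\geq0$, that $K_M$ and $\Ric_N$ are bounded below, and that
$\rho$, $1/\rho$ and $|\nabla\rho|$ are bounded. In \cite{DL2} they treated
regions defined in terms of $\rho$ under the same hypotheses on the ambient
space. Here we allow $\rho$ to degenerate or to be unbounded.

Fix $o\in M^n$ and write $d=\dist(o,\cdot)$ and $B_r=B_r(o)$. We call $\rho$
\emph{tame} if there is a constant $\Lambda$ such that
$\sup\rho\leq\Lambda\inf\rho$ on each ball $B_{d(x)/2}(x)$, $x\neq o$. This holds,
for example, if $d\,|\nabla\log\rho|$ is bounded.

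\begin{theorem}\label{main}
Let $N^{n+1}=M^n\times_\rho\R$ satisfy one of the following conditions,
where $c_n>0$ is a constant that depends only on $n$.
\begin{itemize}
\item[(i)] $\Ric_N\geq 0$.
\item[(ii)] $\Ric_M\geq 0$ and
$\sup_{B_r}\rho\leq c_n(\log\log r)\inf_{B_r}\rho$ for all large $r$.
\item[(iii)] $\Ric_M\geq 0$, $M^n$ has one end, $\rho$ is tame and the metric
$\rho^{-2}g$ is complete.
\end{itemize}
Then every entire Killing graph of constant mean curvature that lies in a
half-space is a slice.
\end{theorem}

Case (ii) contains the theorem of \cite{DL1}, with no hypothesis on $K_M$,
$\Ric_N$ or $\nabla\rho$ and with a half-space in place of a slab. In case (i)
nothing further is required of $M^n$ or $\rho$. By the curvature formulas for a
warped product, (i) is equivalent to
\be\label{ric}
\rho\,\Ric_M\geq\mathrm{Hess}\,\rho\quad\mbox{and}\quad\Delta\rho\leq0 .
\ee
For large $n$ it holds in examples where $\rho$ decays like a prescribed power
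of $d$; see \cite{PW}. The next result shows that the growth rates in (ii) and
(iii) cannot be improved, even over a flat base.

\begin{theorem}\label{sharp}
The space $\R^n\times_\rho\R$ contains a bounded entire minimal Killing graph
that is not a slice in each of the following cases.
\begin{itemize}
\item[(a)] $n\geq3$ and $\rho$ is a suitable function with
$1\leq\rho\leq C\log\log(|x|+3)$ whose first and second derivatives tend to
zero at infinity.
\item[(b)] $n\geq2$, $\rho^2=F(|x|^2)$ for any smooth positive nondecreasing
convex function $F$, and $\rho^{-2}g$ is incomplete.
\end{itemize}
\end{theorem}

Thus for $n\geq 3$ case (ii) is optimal up to the value of $c_n$, which we do
not determine. The example in (a) satisfies all the hypotheses of \cite{DL1}
except $\sup\rho<\infty$. It also shows that tameness is needed in (iii).
For tame warping functions of the form in (b), the conclusion of Theorem
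\ref{main} holds if and only if $\rho^{-2}g$ is complete. If
$q=\sqrt{9+|x|^2}$ and $a\in\R$, then for both $\rho=q^a$ and
$\rho=q(\log q)^a$ it holds exactly when $a\leq1$. Finally, (iii) fails with two
ends: on the product of $\R$ with a flat torus, take $\rho^2=1+x_1^2$ and
$u=u(x_1)$ with $u'=1/(\rho\sqrt{4\rho^2-1})$.

The proof of Theorem \ref{main} uses no gradient estimate. It rests on a Harnack
inequality for the height function, valid up to heights of order $r/\rho$ on balls
of radius $r$. The geometric input is that $\Ric_N\geq0$ forces the warping
function to satisfy a condition of Muckenhoupt $A_1$ type. For the existence of
bounded entire Killing graphs over negatively curved bases, see \cite{CHHL}
and \cite{DLR}.

\section{A Harnack estimate}

This section contains the local estimate behind Theorem \ref{main}. For
$\rho=1$, Ding \cite{Di1} ran the De Giorgi--Nash--Moser iteration on the graph.
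We work instead on $M^n$, applying De Giorgi's method to a family of measures
that depends on the height. The exponential dependence on $\Lambda$ in
(\ref{osc}) below is the one found by Bombieri and Giusti \cite{BG} for linear
equations.

All differential operators are those of $M^n$, and $dM$ is its volume element.
By \cite{DHL}, the mean curvature $H$ of $\Sigma(u)$ is given by
\be\label{pde}
\dv(\rho X)=nH\rho\quad\mbox{where}\quad X=\frac{\rho\nabla u}{W},\quad
W=\sqrt{1+\rho^2|\nabla u|^2}.
\ee
By a \emph{solution} we mean a smooth solution of (\ref{pde}) with $H=0$. If $u$
is a solution, so are $\pm u+\mathrm{const}$, and the comparison and strong
maximum principles hold.

Throughout the section, $\omega$ is a smooth positive function such that
$M^n\times_\omega\R$ has nonnegative Ricci curvature. This property is preserved
if $\omega$ is multiplied by a positive constant. For a ball $B=B_s(x)$ we set
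$kB=B_{ks}(x)$ and
$$
\ell(B)=\frac{s}{\inf_B\omega}.
$$
The letters $C$ and $C_i$ denote positive constants that depend only on $n$, and
$C$ may change from line to line.

\begin{theorem}\label{est}
Let $B$ be a ball and $\Lambda\geq1$. Assume that
$\omega\leq\rho\leq\Lambda\omega$ on $80B$ and that $u$ is a solution on $80B$.
If $u\geq0$, then
\be\label{harnack}
\min\{\sup_Bu,\ell(B)\}\leq\exp(e^{C\Lambda})\inf_Bu.
\ee
If $u$ is bounded, then
\be\label{osc}
\osc_Bu\leq\osc_{80B}u-e^{-C\Lambda}\min\{\osc_{80B}u,\ell(B)\}.
\ee
\end{theorem}

The proof requires four lemmas. Let $d\nu=\omega\,dM$, and let $f_B$ be the mean
of $f$ over $B$ with respect to $\nu$. In the first lemma, (\ref{vd}) and
(\ref{pi}) are known facts; for (\ref{pi}) we follow the segment argument of
Cheeger and Colding \cite{CC}. The point is (\ref{a1}).

\begin{lemma}\label{geo}
For every ball $B$ of radius $s$ and every locally Lipschitz function $f$,
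\begin{eqnarray}
\nu(2B)&\leq&C\nu(B),\label{vd}\\
\int_B|f-f_B|\,d\nu&\leq&Cs\int_{3B}|\nabla f|\,d\nu,\label{pi}\\
\int_B\omega^{3/2}d\nu&\leq&C\nu(B)\inf_B\omega^{3/2}.\label{a1}
\end{eqnarray}
\end{lemma}

\proof Set $\phi=\log\omega$. In polar coordinates $(t,\xi)$ about a point $x$
write $d\nu=e^\psi dt\,d\xi$, and let primes denote derivatives in $t$ before the
cut point. The Riemannian Jacobian is $e^{\psi-\phi}$, and (\ref{ric}) applied to
$\omega$ gives $\Ric_M(\partial_t,\partial_t)\geq\phi''+\phi'^2$. Hence the
Riccati inequality yields
$$
\psi''+\frac{(\psi'-\phi')^2}{n-1}+\phi'^2\leq0 .
$$
In particular $\psi''\leq-\psi'^2/n$, and so
\be\label{ricc}
\psi'\leq n/t\quad\mbox{and}\quad\phi'^2\leq-\psi''.
\ee
The first inequality gives (\ref{vd}) as in the Bishop--Gromov theorem. For $y$
outside the cut locus of $x$, let $z(x,y)=z(y,x)$ be the midpoint of the
minimizing geodesic between them. Since $e^{\psi(t)}\leq2^ne^{\psi(\tau)}$ for
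$t/2\leq\tau\leq t$, integration along radial geodesics gives, for $x\in B$ and
smooth $f$,
$$
\int_B|f(y)-f(z(x,y))|\,d\nu(y)\leq2^{n+1}s\int_{3B}|\nabla f|\,d\nu .
$$
Integrating in $x$ and using the symmetry of $z$ we obtain (\ref{pi}), which
extends to Lipschitz functions by approximation.

To prove (\ref{a1}), fix $t$ and set $P(\tau)=(2n+1)/t-\psi'(\tau)$ on $[t/2,t]$.
By (\ref{ricc}) we have $P\geq1/t$ and
$$
\frac32|\phi'|\leq\frac32\sqrt{P'}\leq\frac{P'}{P}+\frac{9}{16}P .
$$
Integrating over $[t/2,t]$ and exponentiating, we find
$$
e^{\frac32|\phi(t)-\phi(t/2)|+\psi(t)}\leq C(2n+1-t\psi'(t))e^{\chi(t)},
\quad\chi(t)=\frac{7}{16}\psi(t)+\frac{9}{16}\psi(t/2).
$$
By (\ref{ricc}) we have $-\frac{7}{16}t\psi'(t)\leq n-t\chi'(t)$. Moreover,
$-\int_0^Rt\chi'e^\chi dt\leq\int_0^Re^\chi dt$ by integration by parts, and
$e^{\chi(t)}\leq e^{\psi(t)}+e^{\psi(t/2)}$. Thus, for $R$ up to the cut distance,
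$$
\int_0^Re^{\frac32|\phi(t)-\phi(t/2)|+\psi(t)}dt\leq C\int_0^Re^\chi dt
\leq3C\int_0^Re^\psi dt .
$$
Set $G(x,y)=\exp(\frac32|\phi(y)-\phi(z(x,y))|)$. Integration in $\xi$ and
(\ref{vd}) give
\be\label{G}
\int_BG(x,y)\,d\nu(y)\leq C_0\nu(B)\quad\mbox{for every }x\in B.
\ee

Let $m_B$ be a median of $\phi$ on $B$ with respect to $\nu$. Fix a sign and a
point $y\in B$. By (\ref{G}) and Chebyshev's inequality, the points $x\in B$ with
$$
\pm(\phi(x)-m_B)\leq0\quad\mbox{and}\quad G(y,x)\leq4C_0
$$
form a set of measure at least $\nu(B)/4$. For these $x$ we have
$$
e^{\pm\frac32(\phi(y)-m_B)}\leq G(x,y)G(y,x)\leq4C_0G(x,y).
$$
Averaging over these $x$, integrating in $y$ and using (\ref{G}) again, we obtain
\be\label{median}
\int_Be^{\pm\frac32(\phi-m_B)}d\nu\leq16C_0^2\,\nu(B).
\ee

It is standard that (\ref{vd}) and (\ref{pi}) imply the mean value inequality
$\sup_Bf^2\leq C(f^2)_{2B}$ for smooth $f\geq0$ with $\dv(\omega\nabla f)\geq0$;
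see Chapter 8 of \cite{BB}. It applies to $f=\omega^{-3/4}$ because
$\Delta\omega\leq0$. Hence (\ref{median}) on $2B$ with the minus sign gives
$m_{2B}\leq\inf_B\phi+C$, and then (\ref{median}) on $2B$ with the plus sign gives
(\ref{a1}).\qed

It follows from (\ref{vd}) and (\ref{a1}) that
$\inf_B\omega\leq C\inf_{2B}\omega$, and so $\ell(2B)\leq C\ell(B)$. For $T>0$
define
$$
\omega_T=\min\{\omega,T\}\quad\mbox{and}\quad d\nu_T=\omega_T\,d\nu .
$$
On any ball $B$ we have $\omega_T/\inf_B\omega_T\leq\omega/\inf_B\omega$. So
(\ref{a1}) and H\"older's inequality give, for measurable $E\subset B$,
\be\label{compare}
\nu_T(B)\leq C\nu(B)\inf_B\omega_T,\qquad
\frac{\nu(E)}{C\nu(B)}\leq\frac{\nu_T(E)}{\nu_T(B)}
\leq C\Big(\frac{\nu(E)}{\nu(B)}\Big)^{1/3}.
\ee
In particular, the measures $\nu_T$ are doubling, uniformly in $T$.

For $L\geq1$, an \emph{$L$-cutoff} for a ball $B$ of radius $s$ is a Lipschitz
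function $\eta\colon M^n\to[0,1]$ that vanishes outside $B$ and satisfies
$|\nabla\eta|\leq L/s$.

\begin{lemma}\label{iter}
There is a constant $C_1\geq1$ with the following property. Let $B=B_s(x)$,
$T>0$, $\Gamma\geq1$ and $\delta\geq0$. Assume that $f\in C^1(\bar B)$ satisfies
$$
\int_{\{k<f<1\}}\eta^2|\nabla f|\,d\nu_T\leq
\frac{\Gamma L^2}{s}\big(\nu_T(\{f>k,\ \eta>0\})+\delta\nu_T(B)\big)
$$
for all $k\in[0,1)$, all $L\geq1$ and all $L$-cutoffs $\eta$ for $B$. If
$\nu(\{f>0\}\cap B)\leq(2\Gamma)^{-C_1}\nu(B)$, then
$\nu_T(\{f>1\}\cap\frac12B)\leq\delta\nu_T(B)$.
\end{lemma}

\proof We first show, by the chaining argument of Haj\l asz and Koskela
\cite{HK}, that there is $\theta=\theta(n)\in(0,1)$ such that
\be\label{sob}
\Big(\frac{\nu_T(\{\varphi\geq1\}\cap B)}{\nu_T(B)}\Big)^{1-\theta}
\leq\frac{Cs}{\nu_T(B)}\int_M|\nabla\varphi|\,d\nu_T
\ee
for every Lipschitz function $\varphi$ with $\varphi_B\leq1/2$. Let $y\in B$ with
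$\varphi(y)\geq1$, and let $D_i$ be the ball of radius $2^{1-i}s$ about $y$.
Comparing the means of $\varphi$ over $B,D_0,D_1,\ldots$ by means of (\ref{vd}),
(\ref{pi}) and the first inequality in (\ref{compare}), we get
$$
\frac12\leq\varphi(y)-\varphi_B\leq
C\sum_{i\geq0}\frac{2^{-i}s}{\nu_T(3D_i)}\int_{3D_i}|\nabla\varphi|\,d\nu_T .
$$
Hence some ball $D=3D_i$ satisfies
$2^{i/2}\nu_T(D)\leq Cs\int_D|\nabla\varphi|\,d\nu_T$. By doubling,
$(\nu_T(B)/\nu_T(D))^\theta\leq2^{i/2}$ for a small $\theta=\theta(n)$, and therefore
$$
\nu_T(5D)^{1-\theta}\leq Cs\,\nu_T(B)^{-\theta}\int_D|\nabla\varphi|\,d\nu_T .
$$
Vitali's covering lemma and the subadditivity of $t^{1-\theta}$ now give
(\ref{sob}).

Set $k_i=1-2^{-i}$, $s_i=(1+2^{-i})s/2$ and
$Y_i=\nu_T(\{f>k_i\}\cap B_{s_i}(x))/\nu_T(B)$. Let $\eta_i$ be a $2^{i+2}$-cutoff
for $B$ that equals $1$ on $B_{s_{i+1}}(x)$ and vanishes outside $B_{s_i}(x)$.
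The function $\varphi=\eta_i^2\min\{1,2^{i+1}(f-k_i)^+\}$ has $\varphi_B\leq1/2$,
and (\ref{sob}) gives
$$
Y_{i+1}^{1-\theta}\leq C\Gamma8^i(Y_i+\delta).
$$
If $Y_i\leq\delta$ for some $i$, we are done. Otherwise
$Y_{i+1}^{1-\theta}\leq2C\Gamma8^iY_i$ for all $i$. If $C_1$ is large, then
(\ref{compare}) gives $Y_0^\theta\leq(2C\Gamma)^{-1}8^{-1/\theta}$, and by
induction $Y_i\leq8^{-i/\theta}Y_0\to0$. The conclusion follows in this case
too.\qed

In the next two lemmas, $u$ is a solution on an open set $\Omega$ on which
$\omega\leq\rho\leq\Lambda\omega$. Set $\E=\rho\langle X,\nabla u\rangle$. Then
\be\label{elem}
|X|\leq1,\qquad|X|^2\leq\E,\qquad
\varepsilon\omega|\nabla u|\leq\E+\varepsilon^2\quad\mbox{for }0\leq\varepsilon\leq1 .
\ee
To check the last inequality, put $q=\rho|\nabla u|$, so that
$\E=q^2/\sqrt{1+q^2}$. Then $\varepsilon q-\varepsilon^2\leq q^2/4\leq\E$ if
$q\leq2$, and $\varepsilon q-\varepsilon^2\leq q-1\leq\E$ if $q\geq2$.

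\begin{lemma}\label{upper}
There is a constant $C_2$ with the following property. Let $B$ be a ball with
closure in $\Omega$, and let $k\in\R$, $h>0$ and $0<\tau\leq1$. Assume that either
$u\leq k+h$ on $B$ or $h\geq\ell(B)$. If
$$
\nu(\{u>k\}\cap B)\leq\Big(\frac{\tau}{2\Lambda}\Big)^{C_2}\nu(B),
$$
then $u\leq k+\tau h$ on $\frac12B$.
\end{lemma}

\proof Let $s$ be the radius of $B$ and $T=s/h$. Given $j\geq k$ and an
$L$-cutoff $\eta$, set $E=\{u>j,\ \eta>0\}$. Testing (\ref{pde}) with
$\eta^2\min\{(u-j)^+,h\}$ gives
$$
\int_{\{j<u<j+h\}}\eta^2\E\,dM\leq\int_E2L\Lambda\eta|X|\frac{\omega}{T}\,dM .
$$
Where $\omega\geq T$, the last integrand is at most
$2L\Lambda\,\omega_T\omega/T^2$. If $h\geq\ell(B)$, this covers all of $B$. Where
$\omega<T$, the integrand is at most
$\frac12\eta^2\E+2L^2\Lambda^2\omega_T\omega/T^2$. If $u\leq k+h$, the first of
these two terms can be absorbed on the left, because $\E=0$ on
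$\{u=j+h\}\cap B$. In both cases
$$
\int_{\{j<u<j+h\}}\eta^2\E\,dM\leq\frac{4L^2\Lambda^2}{T^2}\nu_T(E).
$$
Now (\ref{elem}) with $\varepsilon=\omega_T/T$ yields
$$
\int_{\{j<u<j+h\}}\eta^2|\nabla u|\,d\nu_T\leq\frac{5L^2\Lambda^2h}{s}\nu_T(E).
$$
It remains to apply Lemma \ref{iter} to $f=(u-k)/(\tau h)$ with
$\Gamma=5\Lambda^2/\tau$ and $\delta=0$.\qed

\begin{lemma}\label{lower}
Assume that $u>0$, and let $B$ be a ball such that $25B$ has closure in $\Omega$.
Let $0<h\leq\ell(B)$ and $0<\beta\leq1$. If
$\nu(\{u\geq h\}\cap B)\geq\beta\nu(B)$, then $u\geq e^{-C\Lambda/\beta}h$ on $2B$.
\end{lemma}

\proof Let $s$ be the radius of $B$. For $m=m(n)\geq1$ to be chosen, set
$$
h_0=(2\Lambda)^{-m}h,\qquad T=\frac{s}{\Lambda h_0},\qquad v=\log\frac{h_0}{u}.
$$
The constants $C$ do not depend on $m$ until the last line. Since
$h\leq\ell(B)$, we have
\be\label{T}
T^{-1}\inf_B\omega\leq(2\Lambda)^{1-m}\leq1 .
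\ee
Let $k\geq0$, and let $\eta\colon M^n\to[0,1]$ vanish outside $25B$ and satisfy
$|\nabla\eta|\leq L/s$ with $L\geq1$. Set $E=\{v>k,\ \eta>0\}$. Testing
(\ref{pde}) with $\eta^2(1/u-e^k/h_0)^+$ and using the Cauchy--Schwarz
inequality, we find
$$
\int_E\eta^2\frac{\E}{u^2}\,dM\leq4\int_E\rho^2|\nabla\eta|^2dM
\leq\frac{4\Lambda^2L^2}{s^2}\int_E\omega\,d\nu .
$$
On $E$ we may take $\varepsilon=\Lambda u\,\omega_T/s\leq1$ in (\ref{elem}). After
division by $u^2$, this gives
\be\label{log}
\int_E\eta^2|\nabla v|\,d\nu_T\leq\frac{5\Lambda L^2}{s}\int_E\omega\,d\nu .
\ee

First take $k=0$, $L=1$ and $\eta=1$ on $24B$. By Lemma \ref{geo} and (\ref{T}) we
have $\int_{25B}\omega\,d\nu\leq C\nu(B)\inf_{24B}\omega_T$. Hence
$s\int_{24B}|\nabla v^+|\,d\nu\leq C\Lambda\nu(B)$. Since $v^+$ vanishes on a
subset of $B$ of measure at least $\beta\nu(B)$, inequality (\ref{pi}) gives
$(v^+)_{8B}\leq C\Lambda/\beta$. So there is $k_0=C\Lambda/\beta$ such that
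$$
\nu(\{v>k_0\}\cap8B)\leq80^{-C_1}\nu(8B).
$$

Next, $\omega\leq\omega_T+T^{-1/2}\omega^{3/2}$. Thus (\ref{a1}) and (\ref{T}) give,
for $E\subset8B$,
$$
\int_E\omega\,d\nu\leq\nu_T(E)+\delta\nu_T(8B)\quad\mbox{where}\quad
\delta=C(2\Lambda)^{(1-m)/2}.
$$
By (\ref{log}), Lemma \ref{iter} applies on $8B$ to $f=(v-k_0)/\Lambda$ with
$\Gamma=40$. Together with (\ref{compare}), it yields
$$
\nu(\{u<h_1\}\cap4B)\leq C\delta\,\nu(4B)\quad\mbox{where}\quad
h_1=e^{-k_0-\Lambda}h_0 .
$$
Choose $m$ so that $C\delta\leq(4\Lambda)^{-C_2}$ for all $\Lambda\geq1$. Apply
Lemma \ref{upper} to $-u$ on $4B$, with $(k,h,\tau)$ equal to $(-h_1,h_1,1/2)$.
We obtain $u\geq h_1/2\geq e^{-C\Lambda/\beta}h$ on $2B$.\qed

\noindent{\it Proof of Theorem \ref{est}: }We may assume that $u$ is not constant.
If $u$ is bounded, then $u-\inf_{80B}u$ and $\sup_{80B}u-u$ are positive
solutions. One of them is at least $\frac12\osc_{80B}u$ on a subset of $B$ of
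measure at least $\nu(B)/2$, and (\ref{osc}) follows from Lemma \ref{lower}.

For (\ref{harnack}) we adapt the point selection argument of DiBenedetto
\cite{DB}. Now $u>0$. Write $B=B_r(x)$. By Lemma \ref{lower} with $\beta=1$, there
is $p=C\Lambda$ such that, for every ball $D$ with center in $2B$ and radius less
than $3r$,
\be\label{expand}
u\geq h\mbox{ on }D\ \mbox{ and }\ 0<h\leq\ell(D)\quad\mbox{imply}\quad
u\geq2^{-p}h\mbox{ on }2D.
\ee
Let $y\in2B$ maximize $(2r-\dist(x,\cdot))^pu$ on $2B$, and set $K=u(y)$ and
$2s_0=2r-\dist(x,y)$. Then $0<s_0\leq r$ and
\be\label{select}
r^p\sup_Bu\leq(2s_0)^pK,\qquad u\leq2^pK\ \mbox{ on }B_{s_0}(y).
\ee
The function $s\mapsto\ell(B_s(y))$ is continuous and increasing. Take $s=s_0$ if
$\ell(B_{s_0}(y))\geq K$. Otherwise, take the largest $s\in[s_0,r]$ with
$\ell(B_s(y))\leq K$. Set $D=B_s(y)$, and note that either $\ell(D)\geq K$ or
$s=r$.

For both choices of $s$, one of the two alternatives in Lemma \ref{upper} holds on
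$D$ with $k=K/2$ and $h=2^pK$. For $\tau=2^{-p-2}$ the conclusion of that lemma
fails at $y$, and hence
$$
\nu(\{u>K/2\}\cap D)\geq e^{-C\Lambda}\nu(D).
$$
Let $h'=\frac12\min\{K,\ell(D)\}$. Lemma \ref{lower} gives
$u\geq\exp(-e^{C\Lambda})h'$ on $2D$. We apply (\ref{expand}) repeatedly until
the radius is at least $3r$. Since $B\subset B_{3r}(y)$, we obtain
$$
\inf_Bu\geq\exp(-e^{C\Lambda})\Big(\frac{s}{3r}\Big)^ph'.
$$
If $\ell(D)\geq K$, then $(s/r)^ph'\geq2^{-p-1}\sup_Bu$ by (\ref{select}).
Otherwise $s=r$ and $h'=\ell(D)/2\geq\ell(B)/C$. This proves (\ref{harnack}).\qed

\section{The proof of Theorem \ref{main}}

We treat (i) and (ii) together under the following more general hypothesis: there
is $\omega$ as in Section 2 such that $\sigma=\rho/\omega$ satisfies
\be\label{general}
\sup_{B_r}\sigma\leq c_n(\log\log r)\inf_{B_r}\sigma\quad\mbox{for all large }r.
\ee
Case (i) corresponds to $\omega=\rho$ and case (ii) to $\omega=1$. After a
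reflection and a translation we may assume that $u\geq0$.

We begin by showing that $H=0$. The function $V(r)=\int_{B_r}\rho\,dM$ grows at
most polynomially. Under (\ref{general}) this follows from (\ref{vd}), and in case
(iii) it holds because a tame function has polynomial growth. Test (\ref{pde})
with $\min\{1,(r+1-d)^+\}$. Since $|X|\leq1$, we get
$n|H|V(r)\leq V(r+1)-V(r)$, which forces exponential growth unless $H=0$.

Assume (\ref{general}) with $c_n=1/(8C)$, where $C$ is the constant in Theorem
\ref{est}. Set $r_j=80^j$ and $O_j=\osc_{B_{r_j}}u$. For large $j$, Theorem
\ref{est} applies to $B_{r_j}$ with $\omega$ multiplied by
$\inf_{B_{r_{j+1}}}\sigma$ and with $\Lambda=2c_n\log j$. Here
$e^{C\Lambda}=j^{1/4}$ and $\ell(B_{r_j})\geq r_j/\rho(o)$. Since $r_j$ grows much
faster than $\exp(j^{1/4})$, inequality (\ref{harnack}) gives
$$
O_j\leq u(o)\exp(j^{1/4})
$$
for large $j$. In particular $O_{j+1}\leq\ell(B_{r_j})$ for large $j$, and
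(\ref{osc}) becomes $O_j\leq(1-j^{-1/4})O_{j+1}$. Therefore
$$
O_j\leq u(o)\exp\Big(k^{1/4}-\sum_{i=j}^{k-1}i^{-1/4}\Big)\to0
\quad\mbox{as }k\to\infty,
$$
and $u$ is constant. This proves cases (i) and (ii).
\vspace{1ex}

In case (iii) we chain (\ref{harnack}) around annuli, as is done for harmonic
functions in \cite{GS}. Let $E_r$ be the unbounded component of $\{d>r\}$ and
$S_r=\partial E_r\subset\{d=r\}$. The set $M^n\setminus E_r$ is compact and
increases with $r$. Fix a ray $\gamma$ from $o$, so that $\gamma(r)\in S_r$.

We claim that there is $\kappa>1$ such that, for all $r\geq1$, the set $S_r$ lies
in a single component of $\{r/\kappa<d<\kappa r\}$. We use Deng's theorem
\cite{De} that $\mathrm{RCD}(0,n)$ spaces are non-branching: two unit speed
minimizing geodesics that agree on an interval agree wherever both are defined.
It applies to pointed Gromov--Hausdorff limits of rescalings of $M^n$; see
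\cite{Ye} for a similar use.

If the claim is false, then for each $i\geq2$ there are $r_i\geq1$ and
$x_i,y_i\in S_{r_i}$ that cannot be joined in $\{r_i/i<d<ir_i\}$. They can be
joined in $\{d>r_i/i\}$ because $E_{r_i}$ is connected. Let $R_i\geq ir_i$ be the
infimum of those $R$ for which they can be joined in $\{r_i/i<d<R\}$. Then
$A_i=\{r_i/i<d<R_i\}$ is a disjoint union of open sets $U_i\ni x_i$ and
$V_i\ni y_i$. A minimizing geodesic from $o$ to a point of $\{d>r_i/i\}$ meets
exactly one of $U_i$ and $V_i$. The endpoints of the geodesics of each kind form
two relatively closed sets that cover $\{d>r_i/i\}$. Hence a path from $x_i$ to
$y_i$ in $\{r_i/i<d<(1+1/i)R_i\}$ contains a point $z_i$ that is reached by a
geodesic of each kind, and necessarily $d(z_i)\geq R_i$. Call these geodesics
$\alpha_i$ and $\beta_i$, where $\alpha_i$ is of the same kind as $\gamma$.

Divide distances by $R_i$ and pass to a limit along a subsequence. We obtain unit
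speed minimizing geodesics $\alpha,\beta$ on $[0,1]$ with the same endpoints, and
a ray $\gamma_\infty$ from $\alpha(0)$. Any path from $U_i$ to $V_i$ leaves $A_i$,
and $r_i/(iR_i)\to0$. Thus
$$
\dist(\beta(1/2),\alpha(1/2))=\dist(\beta(1/2),\gamma_\infty(1/2))=1 .
$$
So the paths from $\beta(1/2)$ through the base point to $\alpha(1/2)$ and to
$\gamma_\infty(1/2)$ are both minimizing. By non-branching,
$\alpha=\gamma_\infty$ on $[0,1/2]$, and hence on $[0,1]$. Then $\beta$ followed by
$\gamma_\infty|_{[1,2]}$ is minimizing, so that $\beta=\gamma_\infty$ on $[0,1]$.
This contradiction proves the claim.

By the Bishop--Gromov theorem, the component given by the claim is covered by at
most $J$ balls $D$ of radius $r/(160\kappa)$ centered in it, where $J$ does not
depend on $r$. Any two of them are linked by a chain of such balls in which
consecutive ones intersect. Each $80D$ lies in $B_{2\kappa r}$, and
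$\sup\rho\leq\Lambda\inf\rho$ on $80D$ by tameness. So Theorem \ref{est} applies to
$D$ with the constant function $\omega=\inf_{80D}\rho$, and
$$
\ell(D)\geq\ell_r:=\frac{r}{160\kappa\Lambda^J\rho(\gamma(r))}.
$$
Let $m(r)=\min_{S_r}u$. By the maximum principle, $m(r)$ is the minimum of $u$ on
$M^n\setminus E_r$, and $\osc_{S_r}u\geq\osc_{B_r}u$. By (\ref{harnack}), the
function $w=\min\{u-m(2\kappa r),\ell_r\}$ satisfies $\sup_Dw\leq K\inf_Dw$ with
$K=\exp(e^{C\Lambda})$. Going along a chain, we obtain
$$
\min\{\osc_{B_r}u,\ell_r\}\leq K^J\big(m(r)-m(2\kappa r)\big).
$$
We sum over $r=(2\kappa)^j$. The right hand side has a finite sum because
$u\geq0$. If $u$ is not constant, it follows that
$\sum_j\ell_{(2\kappa)^j}<\infty$. By tameness this gives
$\int_0^\infty dt/\rho(\gamma(t))<\infty$, which contradicts the completeness of
$\rho^{-2}g$.\qed

If $\omega\leq\rho\leq\Lambda\omega$ on all of $M^n$, and in particular in case
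(i), the half-space can be enlarged. Let $u$ be a nonconstant entire solution with
$u(o)=0$, and set $a(r)=-\inf_{B_r}u$, which is positive for large $r$. Applying
(\ref{harnack}) to $u+a(80r)$ gives
$$
a(80r)\geq a(r)+K^{-1}\min\{a(r),r/\rho(o)\}.
$$
Hence $\liminf r^{-\epsilon}a(r)>0$, where $80^\epsilon=1+1/K$. So in this
situation it suffices to assume that the negative part of $u$ is $o(d^\epsilon)$.
For $\rho=1$ and $\Ric_M\geq0$, Ding \cite{Di2} reached the optimal exponent
$\epsilon=1$, which our argument does not give.

\section{The proof of Theorem \ref{sharp}}

In both cases $\rho$ is invariant under the reflection $x\mapsto x^*$ in
$\{x_1=0\}$. It suffices to find an open set $\Omega\subset\{x_1>0\}$ and
$V\in C^2(\Omega)\cap C(\bar\Omega)$ such that
\be\label{barrier}
Q[V]:=\dv\Big(\frac{\rho^2\nabla V}{W}\Big)\geq0,\qquad
V|_{\partial\Omega}\leq0,\qquad0<\sup V<\infty,
\ee
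where now $W=\sqrt{1+\rho^2|\nabla V|^2}$. Indeed, let $u_-$ be $V^+$ extended by
zero, and set $u_+(x)=\sup V-u_-(x^*)$. Then $u_-$ is a subsolution and $u_+$ is a
supersolution in the sense of comparison, and $0\leq u_-\leq u_+\leq\sup V$. By
Theorem 2 of \cite{DLR}, the Dirichlet problem for $Q[u]=0$ with continuous data is
solvable on all small balls about any point, since the mean curvature of the
Killing cylinder tends to infinity as the ball shrinks. By the interior gradient
estimate in Theorem 1 of \cite{DLR} and elliptic regularity, uniformly bounded
families of solutions are locally precompact in $C^2$. Hence Perron's method, as in
Section 2.8 of \cite{GT}, gives an entire solution with $u_-\leq u\leq u_+$. It is
not constant, since $\inf u=0$ and $\sup u=\sup V$.
\vspace{1ex}

We start with (b). Let $h(t)=\sqrt{F(t^2)}$, so that incompleteness means
$\int_0^\infty dt/h<\infty$. Take $\Omega=\{x_1>0\}$ and $V=\int_0^{x_1}dt/h(t)$.
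The assumptions on $F$ give
$$
\rho\,\partial_1\rho=x_1F'(|x|^2)\geq x_1F'(x_1^2)=h(x_1)h'(x_1)\geq0 .
$$
Therefore
$$
\frac{W^3}{\rho^2}Q[V]=V''+\frac{\partial_1\rho}{\rho}V'(2+\rho^2V'^2)
\geq-\frac{h'}{h^2}+\frac{hh'}{h^3}=0,
$$
and (\ref{barrier}) holds.
\vspace{1ex}

The mechanism in (a) is that of Guerra's anisotropic linear equations with
exponentially small H\"older exponent \cite{Gu}, in which two wells on the sphere
barely communicate. Our coefficient $\rho^2$ is scalar, so we create the anisotropy
by a fine lamination and use the classical two-scale expansion of homogenization.

On $\{x_1>0\}$ set $t=\log|x|$ and $z=\arcsin(x_1/|x|)-\pi/4$. For functions of
$(t,z)$ we have $\dv(\rho^2\nabla U)=e^{-2t}\Dv(\rho^2\partial U)$, where
$\partial U=(U_t,U_z)$ and
$$
\Dv(Z^1,Z^2)=Z^1_t+Z^2_z+(n-2)\big(Z^1-Z^2\tan(z+\pi/4)\big).
$$
Let $p(y)\geq0$ be a smooth function of period $1$ and mean $1$ that vanishes on
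$[0,1/2]$. For $t\geq2$ set
$$
b=144\log t,\qquad\lambda=\exp\int_2^t\frac{d\tau}{b(\tau)},\qquad
a(t,y)=1+b^2p(y).
$$
Then $\lambda=e^{o(t)}$, while $\lambda$ grows faster than any power of $t$. Let
$\zeta=\zeta_1(t)\zeta_2(z)$ be a smooth cutoff, supported in
$\{t>2,\ |z|<3/4\}$ and equal to $1$ on $\{t\geq3,\ |z|\leq1/2\}$. Define
$$
\rho^2=1+\zeta\,b^2p(\lambda z)
$$
and extend $\rho$ evenly to $\R^n$. This function is smooth and has the size stated
in (a). Its first and second Euclidean derivatives are $O(e^{-t+o(t)})$. From now
on $t$ is large and $|z|\leq1/2$, so that $\rho^2=a(t,\lambda z)$.

Write $[\,\cdot\,]$ for the mean in $y$. The harmonic mean $\hat a=[1/a]^{-1}$
satisfies $1\leq\hat a\leq2$ and $\hat a_t=O(1/t)$. We have
$\partial(\lambda z)=\lambda\xi$, where $\xi=(z/b,1)$. Set
$$
\xi^\perp=(1,-z/b),\qquad D=\xi^\perp\cdot\partial,\qquad
\mu=\frac{[a]-\hat a}{|\xi|^2}=b^2+O(1),
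$$
and consider the operator
$\mathcal LU=\Dv(\hat a\,\partial U+\mu(DU)\xi^\perp)$. Expanding it gives
$$
\mathcal LU=\hat aU_{zz}+\mu D^2U+\big((n-2)b^2+O(b)\big)DU
+O(|U_{tt}|+|\partial U|).
$$
Let $\Phi=\exp(b(z^2-1/4)/12)=t^{-3}e^{bz^2/12}$. Then
$|\Phi_{tt}|+|\partial\Phi|=O(b)\Phi$ and
$$
\frac{\Phi_{zz}}{\Phi}=\frac{b^2z^2}{36}+\frac b6,\qquad
\frac{D\Phi}{\Phi}=-\frac{z^2}{6}+O(1/t),\qquad
\frac{D^2\Phi}{\Phi}=\frac{z^4}{36}+O(1/b).
$$
Since $n\geq3$, we have $(\hat a+z^2)/36-(n-2)/6\leq-1/12$, and hence
$$
\mathcal L\Phi\leq b\,t^{-3}e^{bz^2/12}(C-bz^2/12)\leq e^Cb\,t^{-3}.
$$
Moreover, $\mathcal L(-1/t)=((n-2)b^2+O(b))t^{-2}$. Thus, for large $t$,
\be\label{homog}
\mathcal LU_0\geq t^{-2}\quad\mbox{where}\quad U_0=-\frac1t-\Phi .
\ee

We now correct $U_0$. Let $\mathcal P$ be the algebra of smooth functions of
$(t,z,y)$, of period $1$ in $y$, whose derivatives of each order $\geq0$ grow at
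most polynomially in $t$. It contains $a$, $1/a$, $\hat a$, $1/b$, $|\xi|^{-2}$ and
$U_0$. It is closed under differentiation and under $[\,\cdot\,]$, and each of its
elements of mean zero has a primitive in $y$ that lies in $\mathcal P$. On elements
of $\mathcal P$, the operators $\partial$ and $\Dv$ act with $y$ fixed. Below, $k$
denotes a sufficiently large fixed exponent. Given $U_1,U_2\in\mathcal P$, define
$$
U=(U_0+\lambda^{-1}U_1+\lambda^{-2}U_2)\big|_{y=\lambda z}.
$$
Then $\partial U=G_0+\lambda^{-1}G_1+\lambda^{-2}G_2$ at $y=\lambda z$, where the
$G_i$ have components in $\mathcal P$ and
$$
G_0=\partial U_0+(U_1)_y\,\xi,\qquad G_1=Z+(U_2)_y\,\xi,\qquad
Z=\partial U_1-(U_1/b,0).
$$
Consequently, at $y=\lambda z$,
\be\label{two}
\Dv(\rho^2\partial U)=\lambda(a\xi\cdot G_0)_y+\Dv(aG_0)+(a\xi\cdot G_1)_y
+O(t^k/\lambda).
\ee
Choose $U_1$ so that $|\xi|^2(U_1)_y=(\hat a/a-1)\,\xi\cdot\partial U_0$, which is
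possible because the right hand side has mean zero. Then $a\xi\cdot G_0$ does not
depend on $y$, and $[aG_0]=\hat a\,\partial U_0+\mu(DU_0)\xi^\perp$. So
$\mathcal LU_0-\Dv(aG_0)$ has mean zero, and hence a primitive $P\in\mathcal P$.
Choose $U_2$ so that
$$
|\xi|^2(U_2)_y=\frac{P+c}{a}-\xi\cdot Z\quad\mbox{where}\quad
c=\hat a\,[\xi\cdot Z-P/a].
$$
Again the right hand side has mean zero. Now $a\xi\cdot G_1=P+c$, and (\ref{two})
becomes
\be\label{linear}
\Dv(\rho^2\partial U)=\mathcal LU_0+O(t^k/\lambda).
\ee

Finally, $|\nabla U|=O(e^{-t}t^k)$ and
$|\nabla(\rho^2|\nabla U|^2)|=O(e^{-3t}\lambda t^k)$. By (\ref{homog}) and
(\ref{linear}), for large $t$ we have
\begin{eqnarray*}
WQ[U]&=&\dv(\rho^2\nabla U)
-\frac{\rho^2}{2W^2}\langle\nabla(\rho^2|\nabla U|^2),\nabla U\rangle\\
&\geq&e^{-2t}\big(t^{-2}-O(t^k/\lambda)\big)-O(e^{-4t+o(t)})>0 .
\end{eqnarray*}
Fix $t_0$ so large that $Q[U]>0$ and $|U-U_0|\leq1/(2t)$ for $t\geq t_0$, and set
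$$
\Omega=\{t>t_0,\ |z|<1/2\},\qquad V=U+\frac{1}{2t_0}.
$$
We have $U\leq-1/(2t)-\Phi$, and $\Phi=1$ where $|z|=1/2$. Hence $V\leq0$ on
$\partial\Omega$. Since $U<0$ and $U\to0$ along $z=0$, we also have
$\sup V=1/(2t_0)$. Thus (\ref{barrier}) holds.\qed

\end{document}
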